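\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ot}{\otimes}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\Rel}{\mathcal R}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\sw}[1]{_{\scriptscriptstyle (#1)}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{prf}{\begin{description}\item[Proof:]}{\hspace*{\fill}\textbf{qed.}\end{description}}

\begin{document}

\title{Quasi-isomorphisms of pointed Hopf algebras from a single module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Didt's theorem that the pointed Hopf algebras defined by linking and root vector parameters are $2$-cocycle deformations of their graded versions. One explicit module yields the cocycle for all parameters at once, together with the Hopf structure and the dimension. The proof applies to every Dynkin diagram of finite type.
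\end{abstract}

\section{Introduction}

The lifting method of Andruskiewitsch and Schneider produces pointed Hopf algebras in families, by adding terms of lower degree to the relations of a graded Hopf algebra \cite{AS2,AS3}. Masuoka \cite{M1} found that in some of these families all members are cocycle deformations of one another. Didt \cite{D} proved this for diagrams whose components are of type $A_n$, and for all diagrams of finite type when only linking parameters occur.

The extension to all the algebras of \cite{AS3} is due to Grunenfelder and Mastnak \cite{GM} and to Masuoka \cite[Appendix]{M2}, who closed a gap in their first argument. Angiono and Garc\'ia Iglesias \cite{AG} later treated all finite dimensional pointed Hopf algebras with abelian coradical, following the strategy of \cite{AAGMV}. Thus the results below are known, and our contribution is the proof.

We work over a field $\kk$ of characteristic zero. We write $\Delta(x)=x\sw1\ot x\sw2$, use $*$ for convolution, and let $f^{-1}$ be the convolution inverse of a linear form $f$. A \emph{$2$-cocycle} on a Hopf algebra $\A$ is an invertible form $\sigma$ on $\A\ot\A$ with $\sigma(1,1)=1$ and
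\begin{equation}\label{cocycle}
\sigma(x\sw1,y\sw1)\sigma(x\sw2y\sw2,z)=\sigma(y\sw1,z\sw1)\sigma(x,y\sw2z\sw2).
\end{equation}
The coalgebra $\A$ with the product $x\cdot_\sigma y=\sigma(x\sw1,y\sw1)x\sw2y\sw2\sigma^{-1}(x\sw3,y\sw3)$ is a Hopf algebra $\A_\sigma$. Hopf algebras related in this way, up to isomorphism, are called \emph{quasi-isomorphic}. This is an equivalence relation.

A \emph{linking datum} $\D$ for an abelian group $\G$ has three parts.
\begin{itemize}
\item A Cartan matrix $(a_{ij})_{1\le i,j\le\theta}$ of finite type. We write $i\sim j$ if the vertices $i,j$ belong to the same component of its diagram.
\item Elements $g_i\in\G$ and characters $\chi_i$ of $\G$ such that the scalars $q_{ij}:=\chi_j(g_i)$ satisfy $q_{ij}q_{ji}=q_{ii}^{a_{ij}}$. The order of $q_{ii}$ is odd, greater than $3$, and prime to $3$ in type $G_2$. On a component $I$ it has a constant value $N_I$.
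\item Scalars $\lambda_{ij}=-q_{ij}\lambda_{ji}$ for $i\nsim j$, which vanish unless $\chi_i\chi_j=\eps$ and $g_ig_j\ne1$.
\end{itemize}
For $\beta=\sum n_i\alpha_i$ in the root lattice put $g_\beta=\prod g_i^{n_i}$ and $\chi_\beta=\prod\chi_i^{n_i}$.

Let $F$ be the Hopf algebra generated by $\kk\G$ and $a_1,\dots,a_\theta$, with
$$g.a_i:=ga_ig^{-1}=\chi_i(g)a_i,\qquad\Delta(g)=g\ot g,\qquad\Delta(a_i)=a_i\ot1+g_i\ot a_i.$$
Put $(\ad a_i)x=a_ix-(g_i.x)a_i$. It is standard that the elements
$$(\ad a_i)^{1-a_{ij}}a_j\quad(i\sim j,\ i\ne j),\qquad c_{ij}:=a_ia_j-q_{ij}a_ja_i\quad(i\nsim j)$$
are skew-primitive. Let $H$ be the quotient of $F$ by the first family only, the Serre relations. It is a graded Hopf algebra with $\deg a_i=1$. We denote by $\pi$ the projection onto its degree zero part $\kk\G$.

The same construction for a single component $I$ gives $H_I=R_I\#\kk\G$, where $R_I$ is generated by the $a_i$, $i\in I$. For each positive root $\alpha\in\Phi_I^+$ there is a root vector $e_\alpha\in R_I$ of multidegree $\alpha$. Set
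$$z_\alpha=e_\alpha^{N_I},\qquad h_\alpha=g_\alpha^{N_I},\qquad\eta_\alpha=\chi_\alpha^{N_I}.$$
We quote three facts about this undeformed algebra, from \cite[Theorem 2.6]{AS3} and, for the type $A_n$ root vectors below, from \cite[Section 6]{AS2}. They depend only on $(q_{ij})$ and are unaffected by extension of scalars.
\begin{enumerate}
\item[(F1)] For a fixed order of $\Phi_I^+$, the ordered monomials $\prod e_\alpha^{m_\alpha}$, $m_\alpha\ge0$, are a basis of $R_I$.
\item[(F2)] $a_iz_\alpha=\eta_\alpha(g_i)z_\alpha a_i$ for $i\in I$ and $\alpha\in\Phi_I^+$.
\item[(F3)] $\G$ and the $z_\alpha$ generate a Hopf subalgebra $K_I$ of $H_I$.
\end{enumerate}
In type $A_n$ number the vertices along the diagram, and let the index $i,j$ stand for the root $\alpha_i+\dots+\alpha_{j-1}$, $1\le i<j\le n+1$. The root vectors are $e_{i,i+1}=a_i$ and $e_{i,j+1}=e_{i,j}a_j-\chi_j(g_{i,j})a_je_{i,j}$, and (F3) takes the form
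\begin{equation}\label{delz}
\Delta(z_{i,j})=z_{i,j}\ot1+h_{i,j}\ot z_{i,j}+\sum_{i<p<j}C^j_{i,p}\,z_{i,p}h_{p,j}\ot z_{p,j},
\end{equation}
where $C^j_{i,p}=(1-q_{ii}^{-1})^{N_I}\chi_{i,p}(g_{p,j})^{\binom{N_I}2}$. A family of scalars $\gamma_{i,j}$ is \emph{admissible} if $\gamma_{i,j}=0$ whenever $\eta_{i,j}\ne\eps$ or $h_{i,j}=1$. It determines elements of $\kk\G$ by the recursion
\begin{equation}\label{defu}
u_{i,j}(\gamma)=\gamma_{i,j}(1-h_{i,j})+\sum_{i<p<j}C^j_{i,p}\,\gamma_{i,p}\,u_{p,j}(\gamma).
\end{equation}

Given $u_\alpha\in\kk\G$ for all positive roots, let $\A(\D,u)$ be the quotient of $H$ by the relations
\begin{equation}\label{rels}
c_{ij}=\lambda_{ij}(1-g_ig_j),\qquad z_\alpha=u_\alpha.
\end{equation}
Let $\A_0$ be the case where all $\lambda_{ij}$ and $u_\alpha$ are zero. The goal is Theorem \ref{main}: if on each component the $u_\alpha$ are zero or given by (\ref{defu}), then $\A(\D,u)$ is a Hopf algebra quasi-isomorphic to $\A_0$.

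In \cite{D} the root vector relations are imposed on an algebra that is already linked. This calls for a basis of that algebra and for the commutation rules between the $z_\alpha$ and linked generators. The parameters are then removed through a chain of bi-Galois objects and quantum doubles. The later proofs in \cite{M2,AAGMV,AG} also take the relations in stages and rest on the theory of cleft objects.

Here we set the $z_\alpha$ equal to scalars first, within each component. The linking is then added by skew derivations which kill the $z_\alpha$, so no commutation rule between components is needed (Section 2). The resulting module is nonzero by (F1) and (F2), and the recursion (\ref{defu}) turns out to be a single convolution identity (Section 3). A matrix coefficient of the module then gives the cocycle and the isomorphism by explicit formulas (Section 4). We use no Galois theory, and we assume nothing about the deformed algebras.

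Several ideas are borrowed. Conjugating a Hopf ideal by a character is from \cite[Theorem 2]{M1}, and its use for the $u_\alpha$ is from \cite{D,GM}. The algebra $H/L$ of Section 4 is Masuoka's bi-Galois object, whose nonvanishing is the essential hypothesis in \cite{BDR,AG}. Formula (\ref{sigma}) is modelled on the cocycle of a cleft extension \cite{DT}. The skew derivations are those behind the pairing in \cite[Theorem 5.17]{AS1} and Kashiwara's $q$-boson representation \cite{K}. The closest precedent for our module is the cleft object for linking relations in \cite[Section 2]{M2}, which is also built on the tensor product of the components. A reduction to connected diagrams appears in \cite{AG} as well.

\section{The linking case}

Let $\Rel\subset H$ consist of all $c_{ij}$ and all $z_\alpha$, and let $J$ be the ideal they generate, so that $\A_0=H/J$. By (F3), $\G$ and $\Rel$ generate a graded Hopf subalgebra $K$ of $H$. Its part of positive degree lies in $J$ and generates $J$, so $J$ is a Hopf ideal. If $r\in\Rel$ has multidegree $\beta$, the two extreme homogeneous components of $\Delta(r)\in K\ot K$ are $r\ot1$ and $g_\beta\ot r$. Hence
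\begin{equation}\label{delr}
\Delta(r)\in r\ot1+H\ot J\qquad\text{and}\qquad\Delta(r)\in g_\beta\ot r+J\ot H.
\end{equation}

Choose scalars $t_\alpha$ such that
\begin{equation}\label{inv}
t_\alpha=0\quad\text{whenever}\quad\eta_\alpha\ne\eps.
\end{equation}
Each $z_\alpha-t_\alpha$ is then an eigenvector for $\G$, so $\G$ acts on the algebra
$$M_I:=R_I/(z_\alpha-t_\alpha:\alpha\in\Phi_I^+).$$
For $r\in\Rel$ put $t_r=\lambda_{ij}$ if $r=c_{ij}$, and $t_r=t_\alpha$ if $r=z_\alpha$.

\begin{thm}\label{link}
The diagonal action of $\G$ on $M:=\bigotimes_IM_I$ extends to an action of $H$ in which every $r\in\Rel$ acts as the scalar $t_r$.
\end{thm}

\begin{prf}
We use induction on the number of components, starting from $M=\kk$ for the empty diagram. Fix a component $I$, and let $F',H',J',\Rel',M'$ be the objects attached to the remaining components. Below $i,l\in I$ and $j\notin I$, so $q_{ij}q_{ji}=1$.

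\emph{Skew derivations of $M_I$.} Let $\delta_j$ be the linear form on $H_I$ which vanishes outside degree one and has $\delta_j(a_lg)=\lambda_{jl}$. If $\lambda_{jl}\ne0$, then $\chi_l(g_i)=\chi_j(g_i)^{-1}=q_{ji}$. Therefore
$$\delta_j(a_iy)=\lambda_{ji}\eps(y),\qquad\delta_j(g_iy)=q_{ji}\delta_j(y)\qquad(y\in H_I).$$
So the operator $D_j:=(\delta_j\ot\id)\Delta$ satisfies
\begin{equation}\label{weyl}
D_j(1)=0,\qquad D_j(a_ix)=\lambda_{ji}x+q_{ji}a_iD_j(x).
\end{equation}
Induction on the length of a monomial shows that $D_j$ preserves $R_I$ and that, for $x,y\in R_I$,
\begin{equation}\label{der}
D_j(xy)=D_j(x)y+(g_j.x)D_j(y),\qquad g.D_j(x)=\chi_j(g)D_j(g.x).
\end{equation}
Moreover $D_j(z_\alpha)=0$, because $\Delta(z_\alpha)\in K_I\ot K_I$ and $K_I$ is zero in degree one. Thus $D_j$ descends to $M_I$. By (\ref{der}), letting $a_j$ act as $D_j$ makes $M_I$ a module algebra over $F'$.

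\emph{This action factors through $H'/J'$.} The kernel $P$ of $F'\to H'/J'$ is a coideal, so the elements of $M_I$ killed by $P$ form a subalgebra. Since $P$ lies in degrees $\ge2$, while $D_j(a_i)\in\kk$ and $D_j(1)=0$, this subalgebra contains all $a_i$. Hence it is $M_I$.

\emph{The action on $M=M_I\ot M'$.} Let $H'$ act on the tensor product through its comultiplication, and let $R_I$ multiply the first factor from the left:
$$a_j(x\ot m)=D_j(x)\ot m+g_j.x\ot a_jm,\qquad a_i(x\ot m)=a_ix\ot m.$$
No defining relation of $H$ involves both an $a_i$ and an $a_j$, so this is an action of $H$. It remains to evaluate $\Rel$.

For $\alpha\in\Phi_I^+$, the element $z_\alpha$ acts as $t_\alpha$ by the definition of $M_I$.

By (\ref{weyl}) and $g_j.a_i=q_{ji}a_i$, the element $c_{ji}$ acts as $\lambda_{ji}$. Then $c_{ij}=-q_{ij}c_{ji}$ acts as $\lambda_{ij}$.

Finally let $r\in\Rel'$ have multidegree $\beta$. As $J'$ kills $M_I$, (\ref{delr}) and the induction hypothesis give $r(x\ot m)=t_r\,(g_\beta.x)\ot m$. If $t_r\ne0$, then $\chi_\beta=\eps$, so $\chi_i(g_\beta)=\chi_\beta(g_i)^{-1}=1$ for all $i\in I$. In that case $g_\beta.x=x$, and in either case $r$ acts as $t_r$.
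\end{prf}

\section{The root vector case}

Fix a component $I$. The algebra maps $\phi:K_I\to\kk$ that send $\G$ to $1$ form a group $G_I$ under convolution. Since $gz_\alpha g^{-1}=\eta_\alpha(g)z_\alpha$, the values $\phi(z_\alpha)$ satisfy (\ref{inv}). Put
$$\pi^\phi:=\phi*\pi*\phi^{-1}:K_I\to\kk\G.$$

\begin{thm}\label{root}
\begin{enumerate}
\item[i)] If the $t_\alpha$ satisfy (\ref{inv}), there is $\phi\in G_I$ with $\phi(z_\alpha)=t_\alpha$, and the ordered monomials $\prod e_\alpha^{m_\alpha}$ with $0\le m_\alpha<N_I$ are a basis of $M_I$.
\item[ii)] If $I$ is of type $A_n$ and $\gamma$ is admissible, there is $\phi\in G_I$ with $\pi^\phi(z_{i,j})=u_{i,j}(\gamma)$ for all $i<j$.
\end{enumerate}
\end{thm}

\begin{prf}
$i)$ By (F1) and (F2), the $z_\alpha$ generate a skew polynomial algebra $Z$, and $R_I$ is a free left $Z$-module on the stated monomials. Those $z_\alpha$ with $t_\alpha\ne0$ are central in $H_I$. So $z_\alpha\mapsto t_\alpha$, $g\mapsto1$ defines an algebra map $\phi$ on $K_I=Z\#\kk\G$. We also have
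$$a_i(z_\alpha-t_\alpha)=\eta_\alpha(g_i)(z_\alpha-t_\alpha)a_i,$$
so the right ideal of $R_I$ generated by the $z_\alpha-t_\alpha$ is two-sided. Hence $M_I=\kk\ot_ZR_I$, where $Z$ acts on $\kk$ through $\phi$.

$ii)$ By $i)$ there is $\mu\in G_I$ with $\mu(z_{i,j})=-\gamma_{i,j}$. Take $\phi=\mu^{-1}$, so that $\mu*\pi^\phi=\pi*\mu$. Evaluating this identity on $z_{i,j}$ with (\ref{delz}) gives
$$-\gamma_{i,j}+\pi^\phi(z_{i,j})-\sum_{i<p<j}C^j_{i,p}\,\gamma_{i,p}\,\pi^\phi(z_{p,j})=-\gamma_{i,j}h_{i,j},$$
which is the recursion (\ref{defu}).
\end{prf}

\section{The mixed case}

\begin{thm}\label{main}
Let $\D$ be a linking datum. Suppose that on each component the $u_\alpha$ are all zero, or the component is of type $A_n$ and they are the $u_{i,j}(\gamma)$ of an admissible family. Then $\A(\D,u)$ is a quotient Hopf algebra of $H$, and
$$\A(\D,u)\simeq(\A_0)_\sigma$$
for a $2$-cocycle $\sigma$. In particular, any two such algebras that differ only in their linking and root vector parameters are quasi-isomorphic. For finite $\G$ their dimension is $|\G|\prod_IN_I^{|\Phi_I^+|}$.
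\end{thm}

This contains Theorems 1, 2, 4 and 6 of \cite{D}. (The factor $|\G|$ is missing from the statement of Theorem 4 there.)

\begin{prf}
For each $I$ choose $\phi_I\in G_I$ with $u_\alpha=\pi^{\phi_I}(z_\alpha)$, taking $\phi_I=\eps$ or using Theorem \ref{root}\,$ii)$. Put $t_\alpha=\phi_I(z_\alpha)$, and let $M$ be the module of Theorem \ref{link}. The vector $v=1\ot\dots\ot1$ is fixed by $\G$, and it is nonzero by Theorem \ref{root}\,$i)$. Choose $\xi\in M^*$ with $\xi(v)=1$ and define
$$f(x):=\xi(xv)\qquad(x\in H).$$
Then $f$ agrees with $\eps$ on $\kk\G$ and with $\phi_I$ on $K_I$, and it vanishes on the ideal $L$ generated by all $r-t_r$, $r\in\Rel$.

Since $f=\eps$ in degree zero, the series $\sum_n(\eps-f)^{*n}$ is finite in each degree and is the inverse of $f$. Consider the linear maps $H\to H$ given by
$$\rho(x)=f(x\sw1)x\sw2,\qquad\Psi(x)=f(x\sw1)x\sw2f^{-1}(x\sw3).$$
Both are bijective, with inverses obtained by interchanging $f$ and $f^{-1}$. Both alter a homogeneous element only by terms of lower degree, and $\Psi$ is a coalgebra map fixing $\kk\G$ pointwise.

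By (\ref{delr}) the ideal $L\ot H+H\ot J$ contains each $\Delta(r-t_r)$, and therefore $\Delta(L)$. As $f(L)=0$, we get $\rho(L)\subset J$. Lemma \ref{lead} below gives $\rho(L)=J$.

\emph{The cocycle.} Define a form on $H\ot H$ by
\begin{equation}\label{sigma}
\sigma(x,y):=f\bigl(\rho^{-1}(x)\rho^{-1}(y)\bigr)=f^{-1}(x\sw1)f^{-1}(y\sw1)f(x\sw2y\sw2).
\end{equation}
Its inverse is $\sigma^{-1}(x,y)=f^{-1}(x\sw1y\sw1)f(x\sw2)f(y\sw2)$, and $\sigma(1,1)=1$. Substituting these expressions yields
$$\sigma(x\sw1,y\sw1)x\sw2y\sw2=\rho\bigl(\rho^{-1}(x)\rho^{-1}(y)\bigr),\qquad x\cdot_\sigma y=\Psi\bigl(\Psi^{-1}(x)\Psi^{-1}(y)\bigr).$$
The first product is thus associative, and applying $\eps$ to its associative law gives (\ref{cocycle}). The second identity says that $\Psi:H\to H_\sigma$ is an isomorphism of Hopf algebras.

Since $\rho^{-1}(J)=L$ is an ideal killed by $f$, the form $\sigma$ vanishes as soon as one argument lies in $J$. It therefore descends to $\A_0$, where it is still invertible because it equals $\eps\ot\eps$ in degree zero. We obtain a surjective Hopf algebra map
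$$H\xrightarrow{\ \Psi\ }H_\sigma\longrightarrow(\A_0)_\sigma$$
with kernel $\Psi^{-1}(J)$.

\emph{The kernel.} On $K$ the identity is congruent to $\pi$ modulo $J$. So for $r\in\Rel$,
$$\Psi(r)\equiv w_r:=f(r\sw1)\pi(r\sw2)f^{-1}(r\sw3)\pmod J.$$
As $\Psi$ fixes $w_r\in\kk\G$, the kernel contains $r-w_r$. For $r=z_\alpha$ we have $w_r=\pi^{\phi_I}(z_\alpha)=u_\alpha$. For $r=c_{ij}$ we have $\Delta(r)=r\ot1+g_ig_j\ot r$ and $f(r)=\lambda_{ij}=-f^{-1}(r)$, so $w_r=\lambda_{ij}(1-g_ig_j)$.

Hence the kernel contains the ideal $\mathfrak a$ of the relations (\ref{rels}), that is, $\Psi(\mathfrak a)\subset J$. By Lemma \ref{lead} again, $\Psi(\mathfrak a)=J$. So $\mathfrak a$ is the kernel, and $\A(\D,u)\simeq(\A_0)_\sigma$.

Finally, $\A_0$ is the smash product of $\kk\G$ with the braided tensor product of the algebras $R_I/(z_\alpha)$. Its dimension is given by Theorem \ref{root}\,$i)$ with all $t_\alpha=0$.
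\end{prf}

\begin{lemma}\label{lead}
Let $\psi:H\to H$ be a linear map which alters homogeneous elements only by terms of lower degree. Let $\mathfrak b$ be the ideal generated by elements $r-b_r$, where $r$ runs through $\Rel$ and $b_r\in\kk\G$. If $\psi(\mathfrak b)\subset J$, then $\psi(\mathfrak b)=J$.
\end{lemma}

\begin{prf}
The graded ideal $J$ is spanned by products $xry$ with $x,y$ homogeneous. The difference $xry-\psi\bigl(x(r-b_r)y\bigr)$ lies in $J$ and has lower degree. Induction on the degree shows that $xry\in\psi(\mathfrak b)$.
\end{prf}

The proof of Theorem \ref{main} used the shape of the $u_\alpha$ only to find the $\phi_I$. For an arbitrary component, the root vector parameters of \cite[Section 2.2]{AS3} are the values $u_\alpha=\varphi(z_\alpha)$ of a Hopf algebra map $\varphi:K_I\to\kk\G$ fixing $\G$. The next lemma, which is not needed for the results of \cite{D}, covers these too. Its induction follows the one used to describe such maps in \cite{AS3}.

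\begin{lemma}
Every Hopf algebra map $\varphi:K_I\to\kk\G$ fixing $\G$ equals $\pi^\phi$ for some $\phi\in G_I$.
\end{lemma}

\begin{prf}
Each $\pi^\phi$ is a Hopf algebra map fixing $\G$. Let $K_n$ be generated by $\G$ and the $z_\beta$ with $\beta$ of height less than $n$. For $\alpha$ of height $n$, the grading forces
$$\Delta(z_\alpha)\in z_\alpha\ot1+h_\alpha\ot z_\alpha+K_n\ot K_n.$$
Suppose that $\varphi=\pi^\phi$ on $K_n$, which holds for $n=1$. Then $d=\varphi(z_\alpha)-\pi^\phi(z_\alpha)$ satisfies $\Delta(d)=d\ot1+h_\alpha\ot d$ in $\kk\G$, so $d=s_\alpha(1-h_\alpha)$ for a scalar $s_\alpha$. If $\eta_\alpha\ne\eps$, both maps kill $z_\alpha$ because $\kk\G$ is commutative, and we take $s_\alpha=0$.

By Theorem \ref{root}\,$i)$ there is $\nu\in G_I$ sending $z_\alpha$ to $s_\alpha$ in height $n$ and to $0$ in all other heights. Since $\nu=\eps$ on $K_n$, the map $\pi^{\nu*\phi}=\nu*\pi^\phi*\nu^{-1}$ agrees with $\pi^\phi$ on $K_n$. In height $n$ it sends $z_\alpha$ to $\pi^\phi(z_\alpha)+s_\alpha(1-h_\alpha)=\varphi(z_\alpha)$. So it equals $\varphi$ on $K_{n+1}$, and finitely many steps finish the proof.
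\end{prf}

The conditions on the orders $N_I$ entered only through $N_I>1$ and (F1)--(F3), and \cite[Theorem 2.6]{AS3} also allows $N_I=3$ outside type $G_2$. The same argument therefore shows that every Hopf algebra $u(\D,\lambda,\mu)$ of \cite{AS3} is a cocycle deformation of $u(\D,0,0)$.

\end{document}
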